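\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\zak}{\mathrm Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\gabor}{\mathcal G(g,\alpha,\beta)}
\newcommand{\Aopt}{A_{\rm opt}}

\title{Gabor frames of exponential B-splines and an angle-diminishing property of log-concave convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B_\Lambda$ be an exponential B-spline of order $m\ge2$, for instance the cardinal polynomial B-spline. We prove that, for every real $0<\beta\le1$, the Gabor family $\mathcal G(B_\Lambda,\alpha,\beta)$ is a frame for $L^2(\R)$ if and only if $\alpha<m$ and $\alpha\beta<1$. Kloos and St\"ockler had obtained a rectangle and finitely many line segments in this region. The theorem extends to convolutions of compactly supported log-concave functions with a totally positive function. Its proof rests on the fact that such convolutions shorten quasi-periodic curves on the unit sphere of a Hilbert space. The Zak transforms of these windows are shown to have a single zero. For exponential B-splines of every order $m\ge2$, and for all continuous integrable totally positive windows, we also find the exact limit of $\Aopt/(1-\alpha\beta)$ at the critical density, where $\Aopt$ is the optimal lower frame-bound.
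\end{abstract}

\section*{Introduction}

A window $g\in L^2(\R)$ and lattice parameters $\alpha,\beta>0$ generate the Gabor family
$$\gabor=\{g_{k,l}=e^{2\pi il\beta\,\cdot}\,g(\cdot-k\alpha)\mid k,l\in\Z\}.$$
Signals can be recovered stably from their inner products with this family when it is a frame, that is, when
$$A\|f\|^2\le\sum_{k,l\in\Z}|\langle f,g_{k,l}\rangle|^2\le B\|f\|^2,\qquad f\in L^2(\R),$$
with constants $A,B>0$. We write $\Aopt$ for the largest $A\ge0$ in the first inequality. The pairs $(\alpha,\beta)$ which give a frame form the \emph{frameset} of $g$. Both the frameset and $\Aopt$ are closely related to the zeros of the Zak transform
$$\zak_hg(x,\omega)=\sum_{l\in\Z}g(x-lh)e^{2\pi ilh\omega}.$$

Kloos and St\"ockler \cite{KS} studied these objects for totally positive (TP) functions of finite type and for exponential B-splines (EB-splines) $B_\Lambda$ of order $m$. They proved that $\zak_1B_\Lambda$ has a single zero in $[0,1)^2$, and that $\mathcal G(B_\Lambda,\alpha,\beta)$ is a frame if $\alpha<m$, $\alpha\beta<1$ and
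\begin{equation}\label{eq:KS}
\beta\le\tfrac1m\quad\text{or}\quad\alpha\in\{1,\dots,m-1\}\quad\text{or}\quad\beta^{-1}\in\{1,\dots,m-1\}.
\end{equation}
For the even two-sided exponential and the symmetric EB-spline of order~$2$, they also obtained lower frame-bounds of the order $1-\alpha\beta$.

For TP windows the frameset is now known. Completing a line of work that began in \cite{GSt}, de Dios Pont, Gr\"ochenig, Liehr, Shafkulovska and Taylor \cite{DGLST} proved that it equals $\{\alpha\beta<1\}$ for every continuous integrable TP function. B-splines are not TP functions, and their frameset is not known. For polynomial B-splines, Christensen, Kim and Kim \cite{CKK} added the region $m/2\le\alpha<m$, $\alpha\beta<1$ to \eqref{eq:KS}, and further regions were found in \cite{LN,AFKO,GhS}. The hyperbolas $\alpha\beta=1/q$, $q\in\mathbb N$, were recently studied by Hasannasab and Lemvig \cite{HL} and, for $m=2$, by Stangl and Frederick \cite{SF}. For $\beta>3/2$ there are infinitely many arcs on which the frame property fails \cite{LN,Le}.

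Our main result removes condition \eqref{eq:KS}. In Section~4 we prove that, for all EB-splines of order $m\ge2$ and all $0<\beta\le1$,
$$\mathcal G(B_\Lambda,\alpha,\beta)\text{ is a frame}\quad\Longleftrightarrow\quad\alpha<m\ \text{ and }\ \alpha\beta<1.$$
To our knowledge this is new for polynomial B-splines of general order as well. It is a special case of Theorem~\ref{thm:frame}, which holds for a class of log-concave windows and also contains the frameset theorem of \cite{DGLST}.

The integers in \eqref{eq:KS} appear because integer shifts of $B_\Lambda$ share their knots, so that the Schoenberg--Whitney theorem applies. For arbitrary real shifts we use a geometric substitute. A function $f=\sum c_lg(\cdot-l/\beta)$ defines a curve $x\mapsto(f(x+k/\beta))_{k\in\Z}$ in $\ell^2(\Z)$. We show that its radial projection to the unit sphere has length less than $\pi$ over one period. On the other hand, the length is at least $\pi$ if the zeros of $f$ leave no gap longer than $1/\beta$. The closest earlier method is the comparison of a Bernstein inequality with Wirtinger's inequality, applied to B-splines by Ghosh and Antony Selvan \cite{GhS}. There the two constants do not match. For the spherical length they do, and this allows us to reach the critical density.

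In Section~3 we prove that the Zak transforms of our windows have exactly one zero. This extends results of Kloos \cite{Kl} and of Vinogradov and Ulitskaya \cite{VU}. The latter treat TP functions convolved with EB-splines whose knot distance equals the parameter $h$ of $\zak_h$. It also extends the result of \cite{HL} on polynomial B-splines with $1\le h<m$.

Section~5 concerns the decay of $\Aopt$ as $\alpha\beta\to1$. Besides the bounds in \cite{KS}, the order $1-\alpha\beta$ is known for the Gaussian and the hyperbolic secant \cite{BGL}, and an upper bound of this order holds for well-localized windows \cite{GRS}. For EB-splines and all continuous integrable TP windows, we show that $\Aopt/(1-\alpha\beta)$ has a positive limit, given by the Jacobian of the Zak transform at its zero.

Section~1 collects the definitions and the results that we quote. The geometric inequality is proved in Section~2.

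\section{TP functions, EB-splines and log-concave windows}

We use $\hat g(\omega)=\int g(x)e^{-2\pi ix\omega}dx$. By Schoenberg's theorem \cite{Sch}, the integrable TP functions $\tau$ are those with
\begin{equation}\label{eq:TP}
\hat\tau(\omega)=Ce^{-\rho\omega^2-2\pi i\delta_0\omega}\prod_{\nu\ge1}\frac{e^{2\pi i\delta_\nu\omega}}{1+2\pi i\delta_\nu\omega},
\end{equation}
where $C>0$, $\rho\ge0$, $\delta_\nu\in\R$ and $0<\rho+\sum_{\nu\ge1}\delta_\nu^2<\infty$. If $\rho=0$ and the product has exactly $n$ nontrivial factors, $\tau$ has \emph{finite type} $n$. The functions of type $1$ are the one-sided exponentials, and all others are continuous. A one-sided exponential $\psi$ can be written almost everywhere as
\begin{equation}\label{eq:onesided}
\psi=\sum_{j\ge0}q^j\,k(\cdot\mp j),\qquad0<q<1,
\end{equation}
where $k$ is the restriction of $\psi$ to the unit interval of its support next to the jump.

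\begin{definition}
A \emph{factor of width $t$} is a function which is positive, with concave logarithm, on an open interval of finite length $t$, and which vanishes elsewhere. For $h>0$, the class $\mathcal C_h$ consists of all continuous functions which are convolutions of finitely many factors of width at most $h$ and at most one integrable TP function. The length of the support of $g$ is denoted by $\ell(g)\in(0,\infty]$.
\end{definition}

\begin{example}
Every continuous integrable TP function lies in $\mathcal C_h$ for all $h>0$. For $\Lambda\in\R^m$, $m\ge2$, the EB-spline
$$B_\Lambda=e^{\lambda_1(\cdot)}\chi_{(0,1)}*\dots*e^{\lambda_m(\cdot)}\chi_{(0,1)}$$
lies in $\mathcal C_1$, and $\ell(B_\Lambda)=m$. The polynomial B-spline is the case $\Lambda=0$.
\end{example}

The classes $\mathcal C_h$ increase with $h$, and $g\in\mathcal C_h$ is equivalent to $g(h\,\cdot)\in\mathcal C_1$. TP functions are log-concave \cite{Sch}, and convolution preserves log-concavity \cite{Pr}. Hence every $g\in\mathcal C_h$ is positive exactly on an open interval, is unimodal, decays exponentially, and is absolutely continuous with $g'\in L^1(\R)$.

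We quote two results. The first is needed only for windows which have a TP factor.

\begin{theorem}[\cite{VU}]\label{thm:VU}
If $\tau$ is a continuous integrable TP function, then $\zak_1\tau(\cdot,\frac12)$ has exactly one zero in $[0,1)$.
\end{theorem}

\begin{theorem}[\cite{RS,Gr}]\label{thm:RS}
Let $g$ be real, continuous and exponentially decaying, and let $P(x)=(g(x+k\alpha-l/\beta))_{k,l\in\Z}$. Then $\gabor$ has a finite upper frame-bound, and
$$\Aopt=\beta^{-1}\inf_{x\in\R}\ \inf_{\|c\|=1}\|P(x)c\|^2.$$
If $\alpha\beta\ge1$, then $\gabor$ is not a frame.
\end{theorem}

The last assertion combines the density theorem and the Balian--Low theorem. Since $P(x)$ is real, we take $\ell^2(\Z)$ to consist of real sequences throughout.

\section{The angle-diminishing property}

Let $H$ be a real Hilbert space, and let $d(u,v)\in[0,\pi]$ be the angle between nonzero vectors $u,v\in H$. It satisfies the triangle inequality, and
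\begin{equation}\label{eq:between}
d(u,u+v)+d(u+v,v)=d(u,v)\qquad\text{if }u,\ v,\ u+v\ne0.
\end{equation}
The next theorem takes the place of the variation-diminishing property used in \cite{KS}.

\begin{theorem}\label{thm:angle}
Let $g\in\mathcal C_1$, let $U$ be an orthogonal operator on $H$, and let $c\ne0$ satisfy $d(c,Uc)<\pi$. Put
\begin{equation}\label{eq:curve}
\gamma(x)=\sum_{l\in\Z}g(x-l)\,U^lc.
\end{equation}
If $t_0\le t_1\le\dots\le t_r\le t_0+1$ and all $\gamma(t_i)\ne0$, then
$$\sum_{i=1}^rd(\gamma(t_{i-1}),\gamma(t_i))\le d(c,Uc).$$
\end{theorem}

For $H=\C$, a rotation $U$ and polynomial B-splines, this amounts to the monotonicity of the argument of the Zak transform proved in \cite{HL}. The frame property requires curves which are not planar. We prepare the proof with four lemmas.

\begin{lemma}\label{lem:partial}
Let $v_1,\dots,v_n\ne0$ and $\sum_{i<n}d(v_i,v_{i+1})<\pi$. Then the sums $S_r=v_1+\dots+v_r$, $1\le r\le n$, are nonzero, and
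$$\sum_{i<r}d(S_i,S_{i+1})+d(S_r,v_r)\le\sum_{i<r}d(v_i,v_{i+1}).$$
\end{lemma}

\begin{proof}
The case $r=1$ is trivial. If the claim holds for some $r<n$, then
$$d(S_r,v_{r+1})\le d(S_r,v_r)+d(v_r,v_{r+1})<\pi,$$
so $S_{r+1}\ne0$. By \eqref{eq:between}, the left side equals $d(S_r,S_{r+1})+d(S_{r+1},v_{r+1})$. This gives the claim for $r+1$.
\end{proof}

The main step is an inequality for three vectors. We prove it by a hinge motion, in the spirit of the comparison lemmas of Cauchy and Schur (see \cite{Su}).

\begin{lemma}\label{lem:three}
Let $v_1,v_2,v_3\ne0$ and $d(v_1,v_2)+d(v_2,v_3)<\pi$. Put $X=v_1+v_2$, $Y=v_2+v_3$ and $S=v_1+v_2+v_3$. Then
\begin{equation}\label{eq:three}
d(X,S)+d(S,Y)\le d(X,v_2)+d(v_2,Y).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:partial}, the vectors $X,Y,S$ are nonzero and
\begin{equation}\label{eq:cot}
d(v_1,S)+d(S,v_3)<\pi.
\end{equation}
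We may work in $\R^3$. By continuity, we may assume that the components $v_1^\perp,v_3^\perp$ orthogonal to $v_2$ are nonzero. Rotate $v_3$ about the axis $\R v_2$, and let $\varphi\in[0,\pi]$ be the angle between $v_3^\perp$ and $-v_1^\perp$. The hypothesis, the right side of \eqref{eq:three}, and the norms of $v_1,v_3,X,Y$ do not depend on $\varphi$. The number $D=\|S\|$ increases strictly with $\varphi$, because $D^2=\mathrm{const}-2\|v_1^\perp\|\|v_3^\perp\|\cos\varphi$.

For $\varphi=0$, the vectors $v_1,X,v_2,Y,v_3$ lie in this order in a planar sector of opening less than $\pi$. Since $S=X+v_3=v_1+Y$, the vector $S$ lies between $X$ and $Y$. Hence both sides of \eqref{eq:three} equal $d(X,Y)$.

For $0<\varphi<\pi$, the vectors $v_1,v_2,v_3$ are linearly independent. Let $\xi=d(X,S)$ and $\zeta=d(v_3,S)$. We differentiate $\|v_3\|^2=\|X\|^2+D^2-2\|X\|D\cos\xi$ with respect to $D$ and use
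$$D-\|X\|\cos\xi=\|v_3\|\cos\zeta,\qquad\|X\|\sin\xi=\|v_3\|\sin\zeta.$$
This gives $\partial\xi/\partial D=-D^{-1}\cot\zeta$. The same computation applies to $S=Y+v_1$, so
$$\frac{\partial}{\partial D}\bigl(d(X,S)+d(S,Y)\bigr)=-\frac{\cot d(v_3,S)+\cot d(v_1,S)}{D}.$$
This is negative by \eqref{eq:cot}. The left side of \eqref{eq:three} is therefore largest at $\varphi=0$.
\end{proof}

For vectors as in Lemma~\ref{lem:partial} and weights $a\in(0,\infty)^n$, we put
$$S_r(a)=\sum_{i\le r}a_iv_i,\qquad\Phi(a)=\sum_{i<n}d(S_i(a),S_{i+1}(a)).$$

\begin{lemma}\label{lem:potential}
If $a,b\in(0,\infty)^n$ and $b_i/a_i$ is nondecreasing in $i$, then
$$d(S_n(a),S_n(b))\le\Phi(b)-\Phi(a).$$
\end{lemma}

\begin{proof}
Up to a positive constant, which does not affect angles, $(b_i/a_i)$ is a product of sequences $(\lambda,\dots,\lambda,1,\dots,1)$ with $0<\lambda<1$. By the triangle inequality it suffices to treat one such sequence. So let $b_i=\lambda a_i$ for $i\le r$ and $b_i=a_i$ for $i>r$. Write $S_i=S_i(a)$ and $S_i'=S_i(b)$. Then $S_i'=\lambda S_i$ for $i\le r$, and $S_i=(1-\lambda)S_r+S_i'$ for $i\ge r$.

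Let $r\le i<n$. Lemma~\ref{lem:partial} gives
$$d(S_r',S_i')+d(S_i',v_{i+1})\le\sum_{j<i}d(S_j',S_{j+1}')+d(S_i',v_i)+d(v_i,v_{i+1})<\pi.$$
Hence Lemma~\ref{lem:three} applies to the three vectors $(1-\lambda)S_r$, $S_i'$, $a_{i+1}v_{i+1}$, and
$$d(S_i,S_{i+1})+d(S_{i+1},S_{i+1}')\le d(S_i,S_i')+d(S_i',S_{i+1}').$$
We sum over $r\le i<n$. Since $d(S_r,S_r')=0$ and the terms with $i<r$ in $\Phi(a)$ and $\Phi(b)$ agree, the claim follows.
\end{proof}

For a sequence $v=(v_j)_{j\in\Z}$ of nonzero vectors with $v_{j+N}=Uv_j$, let $T(v)=\sum_{j=1}^Nd(v_{j-1},v_j)$. Any $N$ consecutive steps give the same sum.

\begin{lemma}\label{lem:discrete}
Let $T(v)<\pi$ and $n\le N$. Let $w_1,\dots,w_n>0$ satisfy $w_i^2\ge w_{i-1}w_{i+1}$ for $1<i<n$. Then the vectors $V_j=\sum_{i=1}^nw_iv_{j+i}$ are nonzero, $V_{j+N}=UV_j$, and $T(V)\le T(v)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:partial} shows that $V_j\ne0$. Let $\Phi_j$ be the value of $\Phi(w)$ for the vectors $v_{j+1},\dots,v_{j+n}$. We apply Lemma~\ref{lem:potential} to $v_{j+1},\dots,v_{j+n+1}$ with
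$$a=(w_1,\dots,w_n,\eps),\qquad b=(\eps,w_1,\dots,w_n).$$
The ratios $b_i/a_i$ are nondecreasing for small $\eps>0$. As $\eps\to0$ we obtain
$$d(V_j,V_{j+1})\le d(v_{j+1},v_{j+2})+\Phi_{j+1}-\Phi_j.$$
Now sum over $N$ consecutive indices and use $\Phi_{j+N}=\Phi_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angle}]
Since $\gamma$ is continuous, it is enough to consider points $t_i$ in any given dense subset of $\R$.

First, let $g=k_1*\dots*k_n$ have no TP factor, and let the $t_i$ be rational. Let $N$ be a large multiple of their denominators. Each sequence $(k_s(j/N))_{j\in\Z}$ is positive and log-concave on at most $N$ consecutive integers and vanishes elsewhere. Let $G$ be the convolution of these $n$ sequences. For $\eps>0$, the sequence
$$v_{lN+j}=\eps^jU^lc,\qquad l\in\Z,\quad0\le j<N,$$
has $T(v)=d(c,Uc)$. Applying Lemma~\ref{lem:discrete} $n$ times gives $T(G*v)\le d(c,Uc)$. By the triangle inequality,
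$$\sum_{i=1}^rd\bigl((G*v)_{Nt_{i-1}},(G*v)_{Nt_i}\bigr)\le d(c,Uc).$$
As $\eps\to0$, the vector $N^{1-n}(G*v)_{Nt_i}$ tends to $\sum_lN^{1-n}G_{N(t_i-l)}U^lc$. Here $N^{1-n}G_{N(t_i-l)}$ is a Riemann sum for the convolution integral $g(t_i-l)$, whose integrand is bounded, compactly supported and almost everywhere continuous. So these vectors tend to $\gamma(t_i)\ne0$ as $N\to\infty$, and the inequality passes to both limits.

Next, let the TP factor have finite type, so that it is a convolution of one-sided exponentials. By \eqref{eq:onesided}, the curve $\gamma$ does not change if we replace one of them by its restriction $k$, a factor of width $1$, and replace $c$ by $c'=\sum_{j\ge0}q^jW^jc$, where $W=U^{\mp1}$. From $c'=qWc'+c$ we get $c'\ne0$ and, by \eqref{eq:between},
$$d(Wc',c')+d(c',c)=d(Wc',c)\le d(Wc',Wc)+d(Wc,c).$$
Hence $d(c',Uc')\le d(c,Uc)$. Repeating this step leads back to the first case.

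Finally, let the TP factor $\tau$ not have finite type. Define $\tau_n$ by keeping $n$ nontrivial factors of the product in \eqref{eq:TP} (all of them, if there are fewer) and replacing $e^{-\rho\omega^2}$ by $(1+\rho\omega^2/n)^{-n}$. Then $\tau_n$ has finite type, $\hat\tau_n\to\hat\tau$ pointwise, and $|\hat\tau_n|\le C'(1+\omega^2)^{-1}$ for $n\ge2$. So $\tau_n\to\tau$ uniformly. These functions are nonnegative and have equal integrals, so they also converge in $L^1$. The corresponding curves satisfy $\int_0^1\|\gamma_n-\gamma\|\,dx\to0$, and the integrand has period $1$. A subsequence therefore converges almost everywhere on $\R$, and we take the $t_i$ in the set of convergence.
\end{proof}

\section{Zak transform of log-concave windows}

We first apply Theorem~\ref{thm:angle} in dimension three.

\begin{theorem}\label{thm:zak}
Let $g\in\mathcal C_h$ and $h<\ell(g)$. Then $\zak_hg$ has exactly one zero in $[0,h)\times[0,\frac1h)$, and it has the form $(x_h,\frac1{2h})$. Moreover, there is $\kappa>0$ such that
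\begin{equation}\label{eq:zakbound}
|\zak_hg(x,\omega)|\ge\kappa\,|\cos\pi h\omega|,\qquad(x,\omega)\in\R^2.
\end{equation}
\end{theorem}

\begin{proof}
By dilation we may take $h=1$. Write $Z=\zak_1g$. Since $\ell(g)>1$, the continuous periodic function $Z(\cdot,0)$ is positive. If a factor $k$ is translated into $(-\frac12,\frac12)$, then $\operatorname{Re}\hat k(\omega)>0$ for $|\omega|\le\frac12$. Together with \eqref{eq:TP}, this gives $\mu:=\min_{|\omega|\le1/2}|\hat g(\omega)|>0$. Since $\hat g(\omega)=\int_0^1Z(x,\omega)e^{-2\pi ix\omega}dx$, we have $\max_x|Z(x,\omega)|\ge\mu$ for $|\omega|\le\frac12$.

Suppose that \eqref{eq:zakbound} fails for every $\kappa>0$. Then there are $x_n$ and $|\omega_n|<\frac12$ with $|Z(x_n,\omega_n)|=o(s_n)$, where $s_n=\cos\pi\omega_n$. Choose $\eps_n>0$ and $y_n\in[x_n,x_n+1]$ such that
$$|Z(x_n,\omega_n)|=o(\eps_n),\qquad\eps_n=o(s_n),\qquad|Z(y_n,\omega_n)|\ge\mu.$$
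Take $H=\R\oplus\C$, $U=1\oplus e^{2\pi i\omega_n}$ and $c=(\eps_n,1)$. Then $\gamma(x)=(\eps_nZ(x,0),Z(x,\omega_n))$, and $\theta=d(c,Uc)$ satisfies
$$2\cos\tfrac\theta2=\|c+Uc\|/\|c\|\ge2s_n.$$
Let $v_-,v_0,v_+$ be the unit vectors in the directions of $\gamma(y_n-1),\gamma(x_n),\gamma(y_n)$. The second component of $v_0$ is $o(1)$, and the first components of $v_\pm$ are $O(\eps_n)$. Since $v_+=Uv_-$, the second component of $v_-+v_+$ has modulus at most $2s_n$. Therefore $\langle v_0,v_-+v_+\rangle=o(s_n)$, and the angles $d_\pm=d(v_0,v_\pm)$ tend to $\pi/2$. But $d_-+d_+\le\theta$ by Theorem~\ref{thm:angle}, so
$$\langle v_0,v_-+v_+\rangle=2\cos\frac{d_-+d_+}2\cos\frac{d_--d_+}2\ge(2-o(1))s_n.$$
This contradiction proves \eqref{eq:zakbound}.

It remains to consider $E=Z(\cdot,\frac12)$, which is real and continuous, with $E(x+1)=-E(x)$. By the following lemma, $E$ is positive on an open interval of length $1$. Hence it has exactly one zero in $[0,1)$.
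\end{proof}

\begin{lemma}\label{lem:sign}
Let $u$ be a convolution, not necessarily continuous, of factors of width at most $1$ and at most one integrable TP function. Put $E_u=\sum_l(-1)^lu(\cdot-l)$. There is an open interval $I$ of length $\min\{\ell(u),1\}$ such that $E_u>0$ on $I$ and $E_u=0$ outside $\overline I+\Z$.
\end{lemma}

\begin{proof}
The claim is clear for a single factor. It follows from \eqref{eq:onesided} for a one-sided exponential, and from Theorem~\ref{thm:VU} for the other TP functions. We show that it passes from $u$ to $u*k$, where $k$ has width $t\le1$.

After translations, $I=(0,s)$ and $k$ is positive on $(0,t)$. The function $F=(E_u\chi_I)*k$ is continuous, is positive on $(0,s+t)$, and vanishes elsewhere. Moreover $E_{u*k}=E_u*k=E_F$. If $s+t\le1$, we are done. Otherwise $E_F(x)=F(x)-F(x+1)$ on $[0,1]$, and this is negative at $0$ and positive at $1$. Every zero $x\in(0,1)$ has $F(x+1)=F(x)>0$, and hence
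\begin{equation}\label{eq:position}
0<x+1-t<s.
\end{equation}
For such a zero and $x<x'<1$, the number $F(x+1)F(x')-F(x'+1)F(x)$ equals
$$\iint_{I\times I}E_u(y)E_u(y')\bigl[k(x+1-y)k(x'-y')-k(x'+1-y)k(x-y')\bigr]\,dy'\,dy.$$
The two pairs of arguments have equal sums, and the second pair encloses the first. So the bracket is nonnegative by log-concavity. By \eqref{eq:position}, all $y$ slightly larger than $x+1-t$ belong to $I$. For these $y$ we have $k(x'+1-y)=0$, and the inner integral is $E_u(y)k(x+1-y)F(x')>0$. Hence $F(x')>F(x'+1)$. Thus $E_F$ has only one zero $x$ in $[0,1]$, and it is positive on $(x,x+1)$.
\end{proof}

In Section~5 we need the derivatives at the zero. For the windows of \cite{VU}, simplicity of the zero in each variable was proved there. We include an argument which covers all our cases and gives the orientation of the zero.

\begin{lemma}\label{lem:simple}
Let $g$ be a continuous integrable TP function, or let $g=B_\Lambda(h\,\cdot)$ with $1\le h<m$. Let $\zak_1g(x_0,\frac12)=0$. Then $g'$ is bounded and decays exponentially, and it is continuous outside a finite set which does not meet $x_0+\Z$. The numbers
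$$a=\sum_n(-1)^ng'(x_0+n),\qquad b=\sum_n(-1)^nn\,g(x_0+n)$$
satisfy $ab<0$. The partial derivatives of $\zak_1g$ at $(x_0,\frac12)$ are $a$ and $-2\pi ib$.
\end{lemma}

\begin{proof}
We keep the notation $Z$ and $E$, and begin with the regularity of $g$ and $a=E'(x_0)\ne0$. For a Gaussian, the latter is the simplicity of the zeros of Jacobi's theta function. In all other cases $g=u*\psi$, where $u$ is as in Lemma~\ref{lem:sign} and $\psi$ is a truncated or a one-sided exponential. So $g'$ is a linear combination of $g$ and at most two translates of $u$, which gives its boundedness and decay. By \eqref{eq:onesided}, after translations and up to a constant, $E=E_u*k$ with $k=e^{\lambda(\cdot)}\chi_{(0,t)}$, $I=(0,s)$, $s+t>1$ and $x_0\in(0,1)$. By \eqref{eq:position}, both $x_0$ and $x_0+1-t$ lie in $I$, where $E_u$ is continuous. Therefore
$$E'(x_0)=\lambda E(x_0)+E_u(x_0)+e^{\lambda t}E_u(x_0+1-t)>0.$$
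The function $g$ is $C^1$ unless its type or order is $2$. For type $2$, its only knot is an integer in the present normalization. For order $2$, its knots are $0,t,2t$, and \eqref{eq:position} with $s=t$ gives $0<x_0<t<x_0+1<2t$. So no knot lies in $x_0+\Z$.

Inequality \eqref{eq:zakbound} gives $b\ne0$. For $0<\omega<\frac12$ we apply Theorem~\ref{thm:angle} with $H=\C$, $U=e^{2\pi i\omega}$ and $c=1$. It shows that for $x\in[x_0,x_0+1]$ the value $Z(x,\omega)$ lies in the sector between $Z(x_0,\omega)$ and $e^{2\pi i\omega}Z(x_0,\omega)$. Hence $\operatorname{Im}\bigl(\overline{Z(x_0,\omega)}Z(x,\omega)\bigr)\ge0$. We divide by $\frac12-\omega$ and let $\omega\to\frac12$. This gives $bE(x)\le0$ on $[x_0,x_0+1]$, and therefore $ab<0$.
\end{proof}

\section{Gabor frames of EB-splines and log-concave windows}

We can now state the main result.

\begin{theorem}\label{thm:frame}
Let $g\in\mathcal C_h$, $\alpha>0$ and $0<\beta\le1/h$. Then $\gabor$ is a frame for $L^2(\R)$ if and only if $\alpha<\ell(g)$ and $\alpha\beta<1$.
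\end{theorem}

\begin{corollary}\label{cor:EB}
Let $B_\Lambda$ be an EB-spline of order $m\ge2$, and let $0<\beta\le1$. Then $\mathcal G(B_\Lambda,\alpha,\beta)$ is a frame if and only if $\alpha<m$ and $\alpha\beta<1$.
\end{corollary}

We deduce Theorem~\ref{thm:frame} from a sampling inequality, which also holds for irregular points. For integer shifts of polynomial and exponential B-splines, maximum gap theorems of this kind are due to Aldroubi and Gr\"ochenig \cite{AG} and to Gr\"ochenig and Shafkulovska \cite{GSh}.

\begin{theorem}\label{thm:sampling}
Let $g\in\mathcal C_1$, $\ell(g)>1$ and $0<\delta\le\Delta<1$. There is $\eta_0>0$ such that
$$\sum_{j\in\Z}\Bigl|\sum_{l\in\Z}c_l\,g(t_j-l)\Bigr|^2\ge\eta_0^2\,\|c\|^2$$
for all $c\in\ell^2(\Z)$ and all sequences $(t_j)_{j\in\Z}$ with $\delta\le t_{j+1}-t_j\le\Delta$.
\end{theorem}

For a real function $f$, put $\gamma_f(x)=(f(x+k))_{k\in\Z}$. The \emph{spherical length} of an absolutely continuous curve $\gamma:[0,1]\to\ell^2(\Z)\setminus\{0\}$ is
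\begin{equation}\label{eq:length}
L(\gamma)=\int_0^1\Bigl\|\Bigl(\frac{\gamma}{\|\gamma\|}\Bigr)'\Bigr\|\,dx=\int_0^1\frac{\bigl(\|\gamma'\|^2-(\|\gamma\|')^2\bigr)^{1/2}}{\|\gamma\|}\,dx.
\end{equation}
It is the supremum of the sums of angles over all partitions of $[0,1]$.

\begin{lemma}\label{lem:long}
Let $f$ vanish on a sequence $(t_j)_{j\in\Z}$ with $\delta\le t_{j+1}-t_j\le1$. If $\gamma_f:[0,1]\to\ell^2(\Z)$ is absolutely continuous and has no zero, then $L(\gamma_f)\ge\pi$.
\end{lemma}

\begin{proof}
The functions $f_j=f\chi_{[t_j,t_{j+1})}$ are absolutely continuous. Define a curve $\zeta$ by
$$\zeta_j(x)=\sum_{k\in\Z}(-1)^kf_j(x+k),\qquad j\in\Z.$$
Each interval $[t_j,t_{j+1})$ contains at most one point of $x+\Z$. So $\zeta(x)$ and $\gamma_f(x)$ have the same nonzero entries up to signs and positions, and the same is true of their derivatives for almost every $x$. Hence $\zeta$ is absolutely continuous, $\|\zeta\|=\|\gamma_f\|$ and $\|\zeta'\|=\|\gamma_f'\|$. By \eqref{eq:length}, $L(\gamma_f)=L(\zeta)$. Since $\zeta(1)=-\zeta(0)$, this is at least $\pi$.
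\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Let $\|c\|=1$, $f=\sum_lc_lg(\cdot-l)$ and $\eta^2=\sum_jf(t_j)^2$. With the shift $(Uc)_k=c_{k+1}$, the curve $\gamma_f$ is the curve \eqref{eq:curve}. We distinguish two cases according to the size of $\|c+Uc\|$. All constants depend only on $g,\delta,\Delta$.

First we treat sequences which are almost alternating. By Theorem~\ref{thm:zak}, the zero set of $E=\zak_1g(\cdot,\frac12)$ has the form $x_0+\Z$. Every interval $[k,k+2)$ contains two consecutive points $t_j$. One of them, say $k+y_k$, has distance at least $\frac12\min\{\delta,1-\Delta\}$ from $x_0+\Z$. Thus $|E(y_k)|\ge e_0$ for a constant $e_0>0$. Now
$$f(k+y_k)=E(y_k)c_k+\sum_lg(y_k-l)\bigl(c_{k+l}-(-1)^lc_k\bigr).$$
Each $t_j$ is chosen for at most two values of $k$, and $\|U^lc-(-1)^lc\|\le|l|\,\|c+Uc\|$. Taking $\ell^2$-norms in $k$ gives
$$e_0\le\sqrt2\,\eta+C_1\|c+Uc\|,\qquad C_1=\sum_l|l|\max_{y\in[0,2]}g(y-l).$$
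Put $\sigma=e_0/(2C_1)$. If $\|c+Uc\|\le\sigma$, then $\eta\ge e_0/(2\sqrt2)$.

Now let $\|c+Uc\|>\sigma$. The curve $\gamma_f$ is absolutely continuous, with $\int_0^1\|\gamma_f'\|\,dx\le\|g'\|_{L^1}$. The Fourier series of $\gamma_f(x)$ is $\zak_1g(x,\omega)\sum_kc_ke^{-2\pi ik\omega}$. So \eqref{eq:zakbound} and Parseval's identity give
$$\|\gamma_f(x)\|\ge\tfrac\kappa2\|c+Uc\|\ge\tfrac{\kappa\sigma}2.$$
The angle $\theta=d(c,Uc)$ satisfies $\sigma\le2\cos\frac\theta2\le\pi-\theta$. By Theorem~\ref{thm:angle},
$$L(\gamma_f)\le\pi-\sigma.$$
Let $p$ be the piecewise linear interpolant of $f$ at the points $t_j$. The points of $x+\Z$ lie in different intervals $[t_j,t_{j+1})$, so $\|\gamma_p\|\le2\eta$ and $\|\gamma_p'\|\le2\eta/\delta$ almost everywhere.

Suppose that $\eta\le\kappa\sigma/8$. Then the segment from $\gamma_f(x)$ to $\gamma_{f-p}(x)$ lies in the set $\{\|v\|\ge\kappa\sigma/4\}$. On this set the map $v\mapsto v/\|v\|$ has bounded first and second derivatives. Therefore
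$$L(\gamma_{f-p})\le L(\gamma_f)+C_2\int_0^1\bigl(\|\gamma_p\|\,\|\gamma_f'\|+\|\gamma_p'\|\bigr)dx\le\pi-\sigma+C_3\eta.$$
Since $f-p$ vanishes at all $t_j$, Lemma~\ref{lem:long} gives $\eta\ge\sigma/C_3$. The theorem follows with $\eta_0=\min\{e_0/(2\sqrt2),\,\kappa\sigma/8,\,\sigma/C_3\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
We use Theorem~\ref{thm:RS}. It shows that $\alpha\beta<1$ is necessary. If $\alpha\ge\ell(g)$, then some $P(x)$ has a zero column, so $\alpha<\ell(g)$ is necessary too.

Assume both conditions. If $\ell(g)\le1/\beta$, the columns of $P(x)$ have disjoint supports, and $\beta\Aopt=\min_x\sum_kg(x+k\alpha)^2>0$. If $\ell(g)>1/\beta$, then $g(\cdot/\beta)$ belongs to $\mathcal C_1$ and its support is longer than $1$. We apply Theorem~\ref{thm:sampling} to this window, with $\delta=\Delta=\alpha\beta$ and $t_j=\beta x+j\alpha\beta$. It gives $\|P(x)c\|\ge\eta_0\|c\|$ for all $x$ and $c$.
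\end{proof}

\begin{remark}
A restriction on $\beta$ is needed in Corollary~\ref{cor:EB}, because the polynomial B-splines give no frame for $\beta=2$ and on the arcs found in \cite{LN,Le}. We do not claim that $1$ is the largest possible bound. The results of \cite{KS} under condition \eqref{eq:KS} also allow B-splines with nonconstant periodic weights, which we do not consider here.
\end{remark}

\section{Lower frame-bounds near the critical density}

By Theorem~\ref{thm:frame}, the frameset of our windows extends to the hyperbola $\alpha\beta=1$. We now determine how fast $\Aopt$ tends to zero there.

\begin{theorem}\label{thm:asymp}
Let $g$ be an EB-spline of order $m\ge2$ and $1\le h<m$, or let $g$ be a continuous integrable TP function and $h>0$. Let $(x_h,\frac1{2h})$ be the zero of $\zak_hg$. As $(\alpha,\beta)\to(h,1/h)$ with $\alpha\beta<1$,
$$\frac{\Aopt}{1-\alpha\beta}\longrightarrow\frac h\pi\,\Bigl|\partial_x\zak_hg\bigl(x_h,\tfrac1{2h}\bigr)\;\partial_\omega\zak_hg\bigl(x_h,\tfrac1{2h}\bigr)\Bigr|>0.$$
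\end{theorem}

\begin{example}
For $\Lambda=(\lambda,-\lambda)$ and $h=1$ we have $x_h=\frac12$, and the numbers in Lemma~\ref{lem:simple} are $a=2\cosh\frac\lambda2$ and $b=-\lambda^{-1}\sinh\frac\lambda2$. Hence
$$\Aopt\sim\frac{2\sinh\lambda}{\lambda}\,(1-\alpha\beta).$$
The explicit bound in \cite{KS}, for $\alpha=1$, is asymptotic to $2\lambda^{-2}\sinh^2(\frac\lambda2)(1-\beta)$. It is smaller by the factor $2\lambda\coth\frac\lambda2>4$.

For $g(x)=\frac\lambda2e^{-\lambda|x|}$ we have $x_h=h/2$, and summation of geometric series gives the limit
$$\frac{h^2\lambda^3\sinh(\lambda h/2)}{4\cosh^3(\lambda h/2)}.$$
For $g(x)=e^{-\pi x^2}$ and $h=1$, the case studied in \cite{BGL}, the limit is
$$4\pi\Bigl(\sum_{n\ge0}(-1)^n(2n+1)e^{-\pi(n+1/2)^2}\Bigr)^2\approx2.583.$$
\end{example}

The proof adapts the harmonic approximation of semiclassical analysis; see \cite{Si} and, for Harper-type operators, \cite{RB}. The inequality $ab<0$ plays the role of the twist condition in \cite{TC}.

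\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Passing to $g(h\,\cdot)$ and $(\alpha/h,h\beta)$ divides $\Aopt$ by $h$ and preserves the product of the partial derivatives. So we may assume that $g$, $x_0$, $a$, $b$ are as in Lemma~\ref{lem:simple} and that $(\alpha,\beta)\to(1,1)$. Put $\eps=1-\alpha\beta$, $g_\beta=g(\cdot/\beta)$ and $\phi_n(t)=(-1)^ng_\beta(t+n)$. After multiplication of its rows and columns by alternating signs, $P(x/\beta)$ becomes
$$(Q_xu)_k=\sum_n\phi_n(x-\eps k)\,u_{k-n}.$$
Let $\nu=\inf_x\inf_{\|u\|=1}\|Q_xu\|$. By Theorem~\ref{thm:RS}, we have to show that $\nu^2/\eps\to2|ab|$.

The function $\zak_1g_\beta(x,\omega)$ is jointly continuous in $(\beta,x,\omega)$. By Lemma~\ref{lem:simple}, so is its differential in $(x,\omega)$ near $(1,x_0,\frac12)$, and this differential is invertible there. Thus the real function $E_\beta=\sum_n\phi_n$ has a zero $z_\beta$ with $z_\beta\to x_0$. For $\beta$ near $1$ and some constant $\kappa'>0$,
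\begin{equation}\label{eq:elliptic}
|\zak_1g_\beta(x,\omega)|\ge\kappa'\bigl(|x-z_\beta|+|\cos\pi\omega|\bigr),\qquad|x-z_\beta|\le\tfrac12.
\end{equation}
Near the zero this follows from the invertibility of the differential, and elsewhere from Theorem~\ref{thm:zak} and compactness.

\emph{Step 1: the limit operator.} Fix $M\ge1$ and put $R=M/\sqrt\eps$. Along a sequence of parameters, consider points $x$ and vectors $u$ with
\begin{equation}\label{eq:regime}
\begin{gathered}
\|u\|\to1,\qquad\operatorname{supp}u\subset[-R-1,R+1],\\
\|u-Uu\|=O(\sqrt\eps),\qquad(x-z_\beta)/\sqrt\eps\to\xi\in\R,
\end{gathered}
\end{equation}
where $U$ is the shift. By the exponential decay of $g$, the entries of $Q_xu$ with $|k|>2R$ contribute $o(\eps)$ to its norm. Define an isometry $J:\ell^2(\Z)\to L^2(\R)$ and difference quotients by
$$Ju(s)=\eps^{-1/4}u_{\lfloor s/\sqrt\eps\rfloor},\qquad D_nw(s)=\frac{w(s-n\sqrt\eps)-w(s)}{\sqrt\eps}.$$
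With $t(s)=x-\eps\lfloor s/\sqrt\eps\rfloor$, we have
\begin{equation}\label{eq:rescaled}
\eps^{-1/2}JQ_xu=\eps^{-1/2}E_\beta(t(s))\,Ju+\sum_n\phi_n(t(s))\,D_nJu.
\end{equation}
Uniformly for $s$ in bounded sets,
$$\eps^{-1/2}E_\beta(t(s))\to a(\xi-s),\qquad\phi_n(t(s))\to(-1)^ng(x_0+n),$$
and $\phi_n(t(s))$ decays exponentially in $n$. Also $\|D_nJu\|\le C|n|$.

The function $Ju$ differs by $O(\sqrt\eps)$ in $L^2$ from its piecewise linear interpolant. These interpolants are bounded in $H^1(\R)$ and have uniformly bounded supports. By Rellich's theorem, along a subsequence $Ju\to w$ in $L^2$, where $w\in H^1(\R)$ has compact support and $\|w\|=1$. Then $D_nJu\to-nw'$ weakly. Consequently \eqref{eq:rescaled} converges weakly to
$$K_\xi w=a(\xi-s)w-bw'.$$
The convergence is strong if every $D_nJu$ converges strongly. Since $ab<0$, integration by parts gives
\begin{equation}\label{eq:oscillator}
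\|K_\xi w\|^2=\|a(\xi-s)w+bw'\|^2+2|ab|\,\|w\|^2.
\end{equation}

\emph{Step 2: the upper estimate.} Let $w$ be real, smooth and compactly supported, with $\|w\|=1$. Take $x=z_\beta$ and $u_k=\eps^{1/4}w(k\sqrt\eps)$. Then Step~1 applies with large $M$ and with strong convergence, so $\limsup\nu^2/\eps\le\|K_0w\|^2$. For $\xi=0$, the first term on the right of \eqref{eq:oscillator} vanishes for the Gaussian $e^{as^2/(2b)}$. Taking normalized cut-offs of this Gaussian gives $\limsup\nu^2/\eps\le2|ab|$.

\emph{Step 3: the lower estimate.} Choose $x$ and a unit vector $\tilde u$ with $\|Q_x\tilde u\|\le\nu+1/R$. Let $\vartheta(t)=\cos(\pi t/2)\chi_{[-1,1]}(t)$ and $\vartheta_j(t)=\vartheta(t/R-j)$. Then
$$\sum_j\vartheta_j^2=1,\qquad\Bigl(\sum_j|\vartheta_j(t)-\vartheta_j(t')|^2\Bigr)^{1/2}\le\frac{\pi|t-t'|}{2R}.$$
With $y_k=x+(1-\eps)k$, the $(k,l)$-entry of $Q_x$ has modulus $g_\beta(y_k-l)$. Hence
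$$\Bigl(\sum_j\bigl|(Q_x(\vartheta_j\tilde u))_k-\vartheta_j(y_k)(Q_x\tilde u)_k\bigr|^2\Bigr)^{1/2}\le\frac\pi{2R}\sum_l|y_k-l|\,g_\beta(y_k-l)\,|\tilde u_l|.$$
Schur's test now gives $(\sum_j\|Q_x(\vartheta_j\tilde u)\|^2)^{1/2}\le\nu+C_0/R$, with $C_0$ independent of $M$ and of the parameters. Since $\sum_j\|\vartheta_j\tilde u\|^2=1$, one of the normalized vectors $u=\vartheta_j\tilde u/\|\vartheta_j\tilde u\|$ satisfies
\begin{equation}\label{eq:localized}
\|Q_xu\|\le\nu+C_0\sqrt\eps/M.
\end{equation}
Renumbering the columns changes $x$ by an integer, and renumbering the rows changes it by a multiple of $1-\eps$. We may therefore assume that $\operatorname{supp}u\subset[-R-1,R+1]$ and $|x-z_\beta|\le\frac12$.

Let $(T_xu)_k=\sum_n\phi_n(x)u_{k-n}$. The rows with $|k|>2R$ are negligible for both $Q_xu$ and $T_xu$. On the other rows we use the decay of $g'$, and obtain $\|Q_xu-T_xu\|=O(\eps R)=O(\sqrt\eps)$ for fixed $M$. By \eqref{eq:localized} and Step~2, $\|T_xu\|=O(\sqrt\eps)$. The convolution operator $T_x$ has the symbol $\zak_1g_\beta(x,\omega+\frac12)$. So \eqref{eq:elliptic} and Parseval's identity give
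$$|x-z_\beta|+\|u-Uu\|=O(\sqrt\eps).$$

Take a sequence of parameters along which $\nu/\sqrt\eps$ tends to its lower limit. A subsequence satisfies \eqref{eq:regime}. By Step~1, \eqref{eq:localized} and the weak lower semicontinuity of the norm,
$$\sqrt{2|ab|}\le\|K_\xi w\|\le\liminf\frac\nu{\sqrt\eps}+\frac{C_0}M.$$
Letting $M\to\infty$ completes the proof.
\end{proof}

\end{document}
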